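\documentclass[a4paper,11pt]{amsart}
\usepackage{mathtools,amssymb,amsthm,mathrsfs,enumerate}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ml}{\mathcal}
\newcommand{\ol}{\overline}
\newcommand{\til}{\widetilde}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\eps}{\varepsilon}
\newcommand{\pt}{\partial}
\newcommand{\av}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Var}{Var}

\begin{document}

\title[The sharp mass ratio for zero mass traveling waves]{The sharp mass ratio for zero mass traveling waves of a quadratic Schr\"odinger system in four dimensions}
\author{Claude}
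\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider a quadratic nonlinear Schr\"odinger system with mass ratio $\kappa$. Fukaya, Hayashi and Inui obtained traveling waves as minimizers on the Nehari manifold, leaving open the zero mass case with $\kappa>1/2$ in four dimensions. We prove that in this case a minimizer exists if and only if $\kappa>1$, and we compute the infimum for $1/2<\kappa\le1$. The nonexistence proof uses a representation of approximate minimizers as positive mixtures of Gaussians. We also remove the size restrictions from their global existence theorem for oscillating data, and we prove scattering.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Setting of the problem}

This paper concerns the system
\begin{equation}\label{NLS}
\left\{\begin{aligned}
&i\pt_tu+\Delta u=-2v\ol u,\\
&i\pt_tv+\kappa\Delta v=-u^2,
\end{aligned}\right.
\qquad(t,x)\in\R\times\R^d,
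\end{equation}
where $\kappa>0$ is the ratio of two masses. It comes from a model of Raman amplification \cite{CCO09}, and its Cauchy problem and standing waves were studied in \cite{HOT13}. The dimension $d=4$ is $L^2$-critical. Galilean invariance holds only at the mass resonance $\kappa=1/2$. For other values of $\kappa$, a standing wave cannot be set in motion by a symmetry, and moving waves have to be found directly.

\subsection{Traveling wave solutions}

Let $(\om,c)\in\R\times\R^d$. The pair $(e^{i\om t}\phi(x-ct),e^{2i\om t}\psi(x-ct))$ solves \eqref{NLS} when
\begin{equation}\label{SP}
\left\{\begin{aligned}
-\Delta\phi+\om\phi+ic\cdot\nabla\phi&=2\psi\ol\phi,\\
-\kappa\Delta\psi+2\om\psi+ic\cdot\nabla\psi&=\phi^2.
\end{aligned}\right.
\end{equation}
We write $\|\cdot\|_p$ for the $L^p$-norm and $(f,g)=\Re\int f\ol g\,dx$. The action for \eqref{SP} is $S_{\om,c}=L_{\om,c}-N$, where $N(\phi,\psi)=(\phi^2,\psi)$ and
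\begin{align*}
L_{\om,c}(\phi,\psi)={}&\frac12\|\nabla(e^{-\frac i2c\cdot x}\phi)\|_2^2+\frac12\Bigl(\om-\frac{|c|^2}4\Bigr)\|\phi\|_2^2\\
&+\frac\kappa2\|\nabla(e^{-\frac i{2\kappa}c\cdot x}\psi)\|_2^2+\Bigl(\om-\frac{|c|^2}{8\kappa}\Bigr)\|\psi\|_2^2.
\end{align*}
Fukaya, Hayashi and Inui \cite{FHI24} distinguished three regimes:
\begin{equation}\label{cases}
\begin{array}{llll}
\text{(A)}&1\le d\le5,&\kappa>0,&\om>\max\{|c|^2/4,\ |c|^2/(8\kappa)\},\\
\text{(B)}&3\le d\le5,&0<\kappa<1/2,&\om=|c|^2/(8\kappa),\ c\ne0,\\
\text{(C)}&4\le d\le5,&\kappa>1/2,&\om=|c|^2/4,\ c\ne0.
\end{array}
\end{equation}
The last two are the zero mass cases. In each regime $L_{\om,c}^{1/2}$ is the norm of a Hilbert space $X_{\om,c}$ on which $N$ is continuous. In case (C) this space is $e^{\frac i2c\cdot x}\dot H^1\times H^1$.

Let $\ml G_{\om,c}$ be the set of ground states, that is, of solutions with least action among the nontrivial solutions of \eqref{SP} in $X_{\om,c}$. The Nehari problem is
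\[
\mu(\om,c)=\inf\{S_{\om,c}(\phi,\psi):(\phi,\psi)\in X_{\om,c}\setminus\{(0,0)\},\ 2L_{\om,c}(\phi,\psi)=3N(\phi,\psi)\},
\]
and $\ml M_{\om,c}$ denotes its set of minimizers. By \cite[Lemmas 2.3 and 2.4]{FHI24}, in all the cases \eqref{cases},
\begin{equation}\label{GM}
\ml M_{\om,c}\ne\emptyset\quad\Longrightarrow\quad\ml G_{\om,c}=\ml M_{\om,c}.
\end{equation}

The main existence result of \cite{FHI24} is that $\ml M_{\om,c}\neq\emptyset$ in all of \eqref{cases}, with the possible exception of (C) with $d=4$. The corresponding case is also excluded in the extensions to three-wave systems by Li \cite{Li23} and by Hirayama and Ikeda \cite{HI26}. Esfahani \cite{E24} has stated that a ground state exists in $\R^4$ for every $\kappa>1/2$; see Remark \ref{rem:E}.

\subsection{Main results and comments}

Our first theorem decides the exceptional case of the Nehari problem. The answer depends on $\kappa$, and it changes at a value different from the mass resonance.

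\begin{theorem}\label{thm:1}
Let $d=4$, $\kappa>1/2$, $c\ne0$ and $\om=|c|^2/4$. Set
\[
\mu_*=\frac{2\pi^2}{3}(2\kappa-1)|c|^2.
\]
\begin{enumerate}[\rm(i)]
\item If $\kappa>1$, then $0<\mu(\om,c)<\mu_*$ and $\ml G_{\om,c}=\ml M_{\om,c}\ne\emptyset$.
\item If $1/2<\kappa\le1$, then $\mu(\om,c)=\mu_*$ and $\ml M_{\om,c}=\emptyset$. In particular, any nontrivial solution of \eqref{SP} in $X_{\om,c}$ has action strictly larger than $\mu_*$.
\end{enumerate}
\end{theorem}

Together with \cite{FHI24} and Appendix \ref{sec:A}, this completes the picture for $1\le d\le5$ and $\om\ge\max\{|c|^2/4,|c|^2/(8\kappa)\}$. The Nehari level is positive and attained exactly in the cases (A), (B), (C) with $d=5$, and (C) with $d=4$ and $\kappa>1$.

\begin{remark}\label{rem:E}
We know \cite{E24} only through its abstract, and we use nothing from it. The existence assertion in (i) lies within the range stated there, so we claim no priority for that assertion. Part (ii) shows that the statement of \cite{E24} cannot hold for $1/2<\kappa\le1$ if a ground state is understood as a minimizer for $\mu(\om,c)$. Remark \ref{rem:quick} gives a short independent proof that $\ml M_{\om,c}=\emptyset$ for $1/2<\kappa<4/7$.
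\end{remark}

\begin{remark}
We do not decide whether \eqref{SP} has solutions of action above $\mu_*$ when $1/2<\kappa\le1$. Thus (ii) determines $\ml M_{\om,c}$ in this range, but not $\ml G_{\om,c}$.
\end{remark}

The endpoint $\kappa=1$ of (ii) amounts to the inequality
\[
\Bigl|\int_{\R^4}u^2\ol v\,dx\Bigr|^2<\frac3{32\pi^2}\|\nabla u\|_2^4\Bigl(\|\nabla v\|_2^2+\|\nabla(e^{-ix_1}v)\|_2^2\Bigr)
\]
for nonzero $u\in\dot H^1(\R^4)$ and $v\in H^1(\R^4)$, with optimal constant. This constant is that of the Sobolev inequality. The reason is that compactness can fail by spreading, and at large scales \eqref{SP} reduces to the critical equation $-\Delta u=|u|^2u$. Part (i) follows the scheme of Brezis and Nirenberg \cite{BN83}, with a complex test function.

Part (ii) is the main work, since all competitors must be excluded and not only those close to a Sobolev optimizer. We first make Fourier transforms nonnegative, a known device (compare \cite{LS18,BLSS19}). We then show that a regularized problem has an optimizer which is a positive mixture of the functions $e^{-\sigma|x|^2+iyx_1}$. The idea behind this step is borrowed from the mass transport argument for stationary harmonic functions on networks (see \cite{LP16} for background), but the proof is self-contained. On each sphere centered at the origin, such a mixture has its largest modulus on the equator. For functions with this property we prove a strengthened Sobolev inequality, which gives the exact threshold.

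The second theorem concerns the oscillating data
\begin{equation}\label{data}
(u(0),v(0))=(e^{\frac i2c\cdot x}u_0,\ e^{\frac i{2\kappa}c\cdot x}v_0)
\end{equation}
in $\R^4$. By \cite[Theorem 1.3]{FHI24}, $H^1$-data of this form give global solutions for large $|c|$, provided that $\|u_0\|_2$ (if $\kappa<1/2$) or $\|v_0\|_2$ (if $\kappa>1/2$) is below a fixed constant. Related results for three waves are in \cite{Li23,HI26}, and an earlier result for a single equation with quadratic phases is in \cite{CW92}. We show that no size condition is needed.

\begin{theorem}\label{thm:2}
Let $d=4$, $\kappa\ne1/2$ and $u_0,v_0\in L^2(\R^4)$. For all sufficiently large $|c|$, the solution of \eqref{NLS} with the data \eqref{data} is global and scatters in $L^2\times L^2$ as $t\to\pm\infty$. Its difference from the free solution with the same data tends to zero in $L^\infty_tL^2_x\cap L^3_{t,x}$ as $|c|\to\infty$. If $u_0,v_0\in H^1(\R^4)$, these solutions are global and bounded in $H^1\times H^1$.
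\end{theorem}

The assumption $\kappa\neq1/2$ is necessary. At the mass resonance, \eqref{data} is a Galilean transformation, and there are solutions that blow up \cite{HOT13}.

\subsection{Organization of the paper}

Section \ref{sec:2} reduces Theorem \ref{thm:1} to a problem with one parameter and proves (i). Part (ii) is proved in Section \ref{sec:3}, and Theorem \ref{thm:2} in Section \ref{sec:4}. Appendix \ref{sec:A} treats the borderline frequencies not listed in \eqref{cases}.

\section{Existence of traveling wave solutions}\label{sec:2}

Until the appendix we take $d=4$. Let $D=-i\nabla$. For $\ga>1$ we set
\begin{equation}\label{q}
q_\ga(\xi)=1-2\xi_1+\ga|\xi|^2=\frac{\ga-1}\ga+\frac1\ga|\ga\xi-e_1|^2,\qquad m_\ga=\frac1{q_\ga}.
\end{equation}
Note that $q_\ga\simeq1+|\xi|^2$. For $u\in\dot H^1$ and $v\in H^1$ we define
\[
B_\ga(v)=(q_\ga(D)v,v),\qquad J_\ga(u)=(m_\ga(D)u^2,u^2)=\max_{v\ne0}\frac{N(u,v)^2}{B_\ga(v)},
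\]
and we put
\[
C_\ga=\sup_{u\in\dot H^1\setminus\{0\}}\frac{J_\ga(u)}{\|\nabla u\|_2^4}.
\]
This is finite by the sharp Sobolev inequality \cite{A76,T76},
\begin{equation}\label{Sob}
\|u\|_4^4\le C_*\|\nabla u\|_2^4,\qquad C_*=\frac3{32\pi^2}.
\end{equation}
Equality holds for $W=(1+|x|^2/8)^{-1}$, which satisfies $-\Delta W=W^3$ and $\|W\|_4^4=\|\nabla W\|_2^2=C_*^{-1}$.

\begin{proposition}\label{prop:main}
\begin{enumerate}[\rm(i)]
\item If $1<\ga<2$, then $C_\ga>C_*$ and $C_\ga$ is attained.
\item If $\ga\ge2$, then $C_\ga=C_*$ and $C_\ga$ is not attained.
\end{enumerate}
\end{proposition}

Theorem \ref{thm:1} follows from this proposition, \eqref{GM} and the next lemma, because $2\kappa/(2\kappa-1)<2$ exactly when $\kappa>1$.

\begin{lemma}
In the setting of Theorem \ref{thm:1}, let $\ga=2\kappa/(2\kappa-1)$. Then
\[
\mu(\om,c)=\frac{(2\kappa-1)|c|^2}{16\,C_\ga},
\]
and $\ml M_{\om,c}\ne\emptyset$ if and only if $C_\ga$ is attained.
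\end{lemma}

\begin{proof}
After a rotation, $c=-|c|e_1$. Write
\[
\phi(x)=|c|^2e^{\frac i2c\cdot x}u(|c|x),\qquad\psi(x)=|c|^2e^{ic\cdot x}v(|c|x).
\]
The symbol $\kappa|\xi|^2-c\cdot\xi+2\om$ takes the value $(\kappa-\frac12)|c|^2q_\ga(\zeta)$ at $\xi=c+|c|\zeta$. Hence
\[
L_{\om,c}(\phi,\psi)=\frac{|c|^2}2\bigl(\|\nabla u\|_2^2+(\kappa-\tfrac12)B_\ga(v)\bigr),\qquad N(\phi,\psi)=|c|^2N(u,v).
\]
If $N(\phi,\psi)>0$, the ray through $(\phi,\psi)$ meets the Nehari manifold once, and the action there is $4L_{\om,c}^3/(27N^2)$. This quantity is at least
\[
\frac{(2\kappa-1)|c|^2}{16}\,\frac{\|\nabla u\|_2^4B_\ga(v)}{N(u,v)^2},
\]
since $(A+B)^3\ge\frac{27}4A^2B$ for $A,B\geq0$. Equality holds when $A=2B$, which can be arranged by multiplying $v$ by a positive constant. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:test}
We have $C_\ga\ge C_*$ for all $\ga>1$, with strict inequality if $\ga<2$.
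\end{lemma}

\begin{proof}
Let $u_\eps=W-2i\eps\pt_1W$ and $F_\eps=u_\eps^2$. Testing with $u_\eps(\eps\,\cdot)$ gives
\[
C_\ga\ge\frac{(m_\ga(\eps D)F_\eps,F_\eps)}{\|\nabla u_\eps\|_2^4}.
\]
Put $T=\|\pt_1(W^2)\|_2^2$. From $-\Delta\pt_1W=3W^2\pt_1W$ we get $\|\nabla u_\eps\|_2^2=C_*^{-1}+3T\eps^2$. Since $F_\eps=W^2+2\eps D_1(W^2)-4\eps^2(\pt_1W)^2$ and $W$ is radial,
\begin{align*}
\|F_\eps\|_2^2&=C_*^{-1}+2T\eps^2+O(\eps^4),&(D_1F_\eps,F_\eps)&=4T\eps+O(\eps^2),\\
\|\pt_1F_\eps\|_2^2&=T+O(\eps),&\|\nabla F_\eps\|_2^2&=4T+O(\eps).
\end{align*}
Moreover, $m_\ga(\xi)=1+2\xi_1+4\xi_1^2-\ga|\xi|^2+O(|\xi|^3)$ uniformly on $\R^4$, and $F_\eps$ is bounded in $H^2$. Therefore
\[
(m_\ga(\eps D)F_\eps,F_\eps)=C_*^{-1}+(14-4\ga)T\eps^2+O(\eps^3).
\]
On the other hand, $C_*\|\nabla u_\eps\|_2^4=C_*^{-1}+6T\eps^2+O(\eps^4)$. The difference is $4(2-\ga)T\eps^2+O(\eps^3)$, which proves the lemma.
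\end{proof}

\begin{lemma}\label{lem:cpt}
If $C_\ga>C_*$, then $C_\ga$ is attained.
\end{lemma}

\begin{proof}
Let $\|\nabla u_n\|_2=1$ and $J_\ga(u_n)\to C_\ga$. The functions $v_n=m_\ga(D)u_n^2$ are bounded in $H^2$. Since $m_\ga-1\le2\xi_1m_\ga$,
\[
J_\ga(u_n)\le\|u_n\|_4^4+4(u_nD_1u_n,v_n)\le C_*+4C_*^{1/4}\|v_n\|_4.
\]
Thus $\liminf\|v_n\|_4>0$. As $v_n$ is bounded in $L^6$, also $\liminf\|v_n\|_3>0$.

By Lieb's lemma \cite{L83}, a bounded sequence in $H^1(\R^4)$ that does not tend to zero in $L^3$ has a subsequence with a nonzero weak limit after translations. We may therefore assume that $v_n\rightharpoonup v\ne0$, and that $u_n\to u$ weakly in $\dot H^1$ and almost everywhere. Then $v=m_\ga(D)u^2$, so $u\ne0$.

We finish with the splitting argument of Brezis and Lieb \cite{BL83}. For $r_n=u_n-u$, both $r_n^2$ and $|r_n|^2$ tend to zero weakly in $L^2$. In particular, $\|ur_n\|_2\to0$. Hence $J_\ga(u_n)=J_\ga(u)+J_\ga(r_n)+o(1)$. With $\theta=\|\nabla u\|_2^2\in(0,1]$ this gives
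\[
C_\ga\le J_\ga(u)+C_\ga(1-\theta)^2\le C_\ga\bigl(\theta^2+(1-\theta)^2\bigr).
\]
So $\theta=1$ and $J_\ga(u)=C_\ga$.
\end{proof}

Lemmas \ref{lem:test} and \ref{lem:cpt} prove Proposition \ref{prop:main} (i).

\section{Nonexistence of minimizers}\label{sec:3}

We denote by $\Pi$ the orthogonal projection of $L^2(\R^4)$ onto radial functions, and we set $F^\perp=F-\Pi F$. The mean over $\mathbb S^3$ is written $\av{\cdot}$.

\begin{lemma}\label{lem:split}
For $\ga>1$ and $F\in L^2$,
\[
(m_\ga(D)F,F)\le\|\Pi F\|_2^2+\frac\ga{\ga-1}\|F^\perp\|_2^2.
\]
\end{lemma}

\begin{proof}
By Newton's theorem in $\R^4$, the mean of $|\ga\xi-e_1|^{-2}$ over $\{|\xi|=r\}$ is $\min\{1,(\ga r)^{-2}\}\le1$. The Cauchy--Schwarz inequality on each sphere then gives $\|\,|\ga\xi-e_1|\hat v\|_2\ge\|\Pi\hat v\|_2$. As $\Pi$ commutes with the unitary Fourier transform, \eqref{q} implies
\[
B_\ga(v)\ge\|\Pi v\|_2^2+\frac{\ga-1}\ga\|v^\perp\|_2^2.
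\]
Insert this in the identity $(m_\ga(D)F,F)=\max_v\{2(F,v)-B_\ga(v)\}$.
\end{proof}

Let $\mathscr C$ be the class of smooth functions $u\in H^1(\R^4)$ that depend only on $(|x|,x_1)$ and satisfy
\[
u(-x)=\ol{u(x)},\qquad|u(x)|\le u(|x|e_2)\qquad(x\in\R^4).
\]
The next lemma will allow us to work in this class. For $\eps>0$ we put $\chi(x)=e^{-\eps|x|^2}$, $\ell_1(\xi)=|\xi|^2+\eps$ and $\ell_2=q_\ga$, and we define
\[
C_{\ga,\eps}=\sup_{u,v\in H^1\setminus\{0\}}\frac{(\chi u^2,v)^2}{(\ell_1(D)u,u)^2\,(\ell_2(D)v,v)}.
\]
Since $H^1$ is dense in $\dot H^1$,
\begin{equation}\label{liminf}
C_\ga\le\liminf_{\eps\to0}C_{\ga,\eps}.
\end{equation}

\begin{lemma}\label{lem:mix}
For $\ga>1$ and $\eps>0$, the supremum $C_{\ga,\eps}$ is attained at a pair $(u,v)$ with $u\in\mathscr C$.
\end{lemma}

\begin{proof}
\textbf{Step 1: a positive definite maximizer.}
By Rellich's theorem, $(\chi u^2,v)$ is weakly sequentially continuous on $H^1\times H^1$. Hence a maximizer exists, and we may take $(\chi u^2,v)>0$. Replacing $\hat u,\hat v$ by their moduli preserves the denominator and does not decrease $(\chi u^2,v)$, because $\hat\chi>0$. So we may assume $\hat u,\hat v\ge0$. After multiplying $u$ and $v$ by positive constants, the Euler--Lagrange equations read
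\begin{equation}\label{EL}
\ell_1(D)u=\chi v\ol u,\qquad\ell_2(D)v=\chi u^2.
\end{equation}
Elliptic regularity gives $u,v\in H^s$ for all $s$.

\smallskip
\textbf{Step 2: an invariant representation by Gaussians.}
For $z=(\sigma,k)\in Z=[0,\infty)\times\R^4$, let $g_z(x)=e^{-\sigma|x|^2+ik\cdot x}$. We say that a finite positive Borel measure $\nu$ on $Z$ represents $f$ if $f(x)=\int g_z(x)\,d\nu(z)$ for every $x$. Let $\ml R$ be the set of pairs $(\nu,\lambda)$ such that $\nu$ represents $u$ and $\lambda$ represents $v$.

The set $\ml R$ is convex, and it is closed in the narrow topology, that is, the topology of duality with bounded continuous functions. It is nonempty, since Fourier inversion gives representations supported in $\{\sigma=0\}$. The total masses are $u(0)$ and $v(0)$. Applying Fatou's lemma to $r^{-2}(u(0)-\Re u(re_j))$ as $r\to0$ and summing over $j$, we find
\begin{equation}\label{moment}
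\int(8\sigma+|k|^2)\,d\nu\le-\Delta u(0).
\end{equation}
The same bound holds for $\lambda$ and $v$. By Prokhorov's theorem, $\ml R$ is compact.

We now lift \eqref{EL} to a map of $\ml R$. Let $\til\nu$ and $\til\lambda$ be the images of $\nu\otimes\lambda$ and $\nu\otimes\nu$, respectively, under
\begin{equation}\label{prod}
(z_2,z_3)\mapsto(\eps+\sigma_2+\sigma_3,\,k_3-k_2),\qquad(z_1,z_2)\mapsto(\eps+\sigma_1+\sigma_2,\,k_1+k_2).
\end{equation}
They represent $\chi v\ol u$ and $\chi u^2$. Each of $\ell_1,\ell_2$ has the form $\ell(\xi)=\beta|\xi-\xi_0|^2+\beta_0$ with $\beta,\beta_0>0$ and $\xi_0\in\R e_1$. For such a symbol and $t>0$, we have $e^{-t\ell(D)}g_z=w_t(z)g_{z(t)}$, where
\begin{gather*}
z(t)=\Bigl(\frac\sigma{1+4\beta t\sigma},\ \xi_0+\frac{k-\xi_0}{1+4\beta t\sigma}\Bigr),\\
w_t(z)=\frac{e^{-\beta_0t}}{(1+4\beta t\sigma)^2}\exp\Bigl(-\frac{\beta t|k-\xi_0|^2}{1+4\beta t\sigma}\Bigr).
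\end{gather*}
Let $\nu^+$ be the image of $w_t(z)\,dt\,d\til\nu(z)$ under $(t,z)\mapsto z(t)$, with $\ell=\ell_1$. Define $\lambda^+$ in the same way from $\til\lambda$ and $\ell_2$.

Since $\ell(D)^{-1}=\int_0^\infty e^{-t\ell(D)}dt$, the equations \eqref{EL} show that $(\nu^+,\lambda^+)\in\ml R$. The map $(\nu,\lambda)\mapsto(\nu^+,\lambda^+)$ is narrowly continuous, because the maps above are continuous and $0<w_t\le e^{-\beta_0t}$. By the Schauder--Tychonoff theorem it has a fixed point. From now on $(\nu,\lambda)$ is this fixed point.

\smallskip
\textbf{Step 3: the transverse frequencies vanish.}
For $k\in\R^4$, let $k'\in\R^3$ consist of its last three components. On $Z^3$ consider the measure
\[
d\mathbb P=\Bigl(\int_{\R^4}\chi g_{z_1}g_{z_2}\ol{g_{z_3}}\,dx\Bigr)d\nu(z_1)\,d\nu(z_2)\,d\lambda(z_3).
\]
With $\Sigma=\eps+\sigma_1+\sigma_2+\sigma_3$, its density is $(\pi/\Sigma)^2e^{-|k_1+k_2-k_3|^2/(4\Sigma)}$, which is positive and bounded. Set
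\[
p=\frac{k_1'+k_2'-k_3'}\Sigma,\qquad j_1=k_1'-\sigma_1p,\quad j_2=k_2'-\sigma_2p,\quad j_3=-k_3'-\sigma_3p.
\]
These functions lie in $L^2(\mathbb P)$ by \eqref{moment}, and $j_1+j_2+j_3=\eps p$. Thus
\begin{equation}\label{Kirch}
\eps\int|p|^2\,d\mathbb P=\sum_{n=1}^3\int j_n\cdot p\,d\mathbb P.
\end{equation}
We claim that each term on the right is nonpositive.

Consider $n=1$. Let $\til z=(\til\sigma,\til k)$ be the image of $(z_2,z_3)$ under the first map in \eqref{prod}, so that $\chi g_{z_2}\ol{g_{z_3}}=\ol{g_{\til z}}$. Since $\nu=\nu^+$, we may substitute $z_1=z(t)$. The integral is then taken with respect to
\begin{equation}\label{edge}
\Bigl(\int_{\R^4}(e^{-t\ell_1(D)}g_z)\,\ol{g_{\til z}}\,dx\Bigr)dt\,d\til\nu(z)\,d\til\nu(\til z).
\end{equation}
This measure is positive. It is symmetric under $z\leftrightarrow\til z$, because $e^{-t\ell_1(D)}$ is self-adjoint. Using $\xi_0'=0$, we compute
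\[
j_1=\frac{\til\sigma k'+\sigma\til k'}{\sigma+\til\sigma+4\beta t\sigma\til\sigma},\qquad
p=\frac{k'-(1+4\beta t\sigma)\til k'}{\sigma+\til\sigma+4\beta t\sigma\til\sigma}.
\]
The exchange $z\leftrightarrow\til z$ fixes $j_1$ and sends $p$ to $-p-4\beta tj_1$. Therefore $\int j_1\cdot p\,d\mathbb P$ equals the integral of $-2\beta t|j_1|^2$ with respect to \eqref{edge}. It is nonpositive, and it vanishes only if $j_1=0$ almost everywhere.

The case $n=2$ is identical. For $n=3$, use $\lambda=\lambda^+$, the second map in \eqref{prod}, and the fact that the density of $\mathbb P$ is real. The same computation then applies with $(\til\lambda,\ell_2,-j_3,-p)$ in place of $(\til\nu,\ell_1,j_1,p)$. This proves the claim.

Now \eqref{Kirch} forces $p=0$ and $j_1=0$, hence $k_1'=0$, almost everywhere for $\mathbb P$. The density of $\mathbb P$ is positive, so $\nu$ is concentrated on $\{k'=0\}$. Thus $u$ is a positive mixture of the functions $e^{-\sigma|x|^2+iyx_1}$, and $u\in\mathscr C$.
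\end{proof}

We next prove an inequality on a single sphere. Let $U_n(t)$, with $t=\theta_1$ and $\theta\in\mathbb S^3$, be the Chebyshev polynomials of the second kind. They form an orthonormal basis of the functions of $t$ with respect to $\av{\cdot}$, and $(1-\Delta_{\mathbb S^3})U_n=(n+1)^2U_n$. We will use
\[
U_1=2t,\qquad U_1^2=1+U_2,\qquad U_1U_2=U_1+U_3,\qquad U_2\le3,
\]
and $U_n(0)=i^n$ for even $n$, $U_n(0)=0$ for odd $n$.

\begin{lemma}\label{lem:sphere}
Let $\varphi=\sum_{n\ge0}i^na_nU_n$ be smooth, with real $a_n$, and assume $|\varphi(t)|\le M:=\varphi(0)$ for all $t\in[-1,1]$. Put
\[
a=a_0,\qquad b=a_1,\qquad R=\sum_{n\ge2}a_n^2,\qquad G=\sum_{n\ge3}\bigl((n+1)^2-9\bigr)a_n^2.
\]
Then $\ml P:=2\av{|\varphi|^4}-|\av{\varphi^2}|^2$ satisfies
\begin{equation}\label{sph1}
\begin{aligned}
\ml P\le{}&a^4+6a^2b^2+\tfrac85b^4+R\bigl(\tfrac{23}2a^2+29b^2+\tfrac{80}3R\bigr)\\
&+\tfrac34G(a^2+2b^2+3R).
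\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{sph2}
\av{|\varphi^2-\av{\varphi^2}|^2}\le12(a^2+R+G)(b^2+R).
\end{equation}
\end{lemma}

\begin{proof}
Set
\[
w=\varphi-a-ibU_1,\qquad R_o=\sum_{n\ge3,\ n\text{ odd}}a_n^2,\qquad\tau=\sum_{n\ge4,\ n\text{ even}}a_n.
\]
Then $\av{|w|^2}=R$ and $M=a+a_2+\tau$. Since $\sum_{k=5,7,\dots}(k^2-9)^{-1}=\frac{11}{72}<\frac16$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{G}
G\ge7R_o+6\tau^2.
\end{equation}
The left side of \eqref{sph2} is at most $\av{|\varphi^2-a^2|^2}\le4M^2(b^2+R)$, and $M^2\le3(a^2+R+G)$. This proves \eqref{sph2}.

Let $h=|\varphi|^2$ and $\Var h=\av{h^2}-\av h^2$. The mean squares of $\Re\varphi$ and $\Im\varphi$ are $A=a^2+R-R_o$ and $B=b^2+R_o$. By parity $\av{\varphi^2}=A-B$. Hence $\ml P=A^2+6AB+B^2+2\Var h$, and so
\begin{equation}\label{s1}
\ml P\le a^4+6a^2b^2+b^4+a^2(2R+4R_o)+b^2(6R-4R_o)+2R^2+2\Var h.
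\end{equation}

Write $h=a^2+b^2+b^2U_2+\varrho$, where
\[
\varrho=|\varphi|^2-|a+ibU_1|^2=2a\Re w+2bU_1\Im w+|w|^2.
\]
The first expression for $\varrho$ shows that $|\varrho|\le(M+\sqrt{a^2+4b^2})|w|$. With $h_2=\av{U_2h}$, we have $\Var h=\Var\varrho+2b^2h_2-b^4$. Consequently
\begin{equation}\label{s2}
2\Var h\le4(M^2+a^2+4b^2)R+4b^2h_2-2b^4.
\end{equation}

We bound $h_2$ in two ways. The second expression for $\varrho$ gives
\[
h_2\le b^2-2aa_2-2ba_3+3R.
\]
The hypothesis gives $\av h+h_2=\av{U_1^2h}\le M^2$, that is,
\[
h_2\le2a(a_2+\tau)+(a_2+\tau)^2-b^2-R.
\]
Adding these cancels the term $aa_2$:
\[
2h_2\le2a\tau+(a_2+\tau)^2+2R-2ba_3.
\]
We have $4ab^2\tau\le\frac85b^4+\frac52a^2\tau^2$, $2(a_2+\tau)^2\le3R+6\tau^2$ and $-4b^3a_3\le b^4+4b^2R_o$. Therefore
\begin{equation}\label{s3}
4b^2h_2\le\tfrac{13}5b^4+\tfrac52a^2\tau^2+b^2(7R+4R_o+6\tau^2).
\end{equation}
Similarly, $8aa_2\le\frac32a^2+\frac{32}3R$ and $8a\tau R\le2a^2\tau^2+8R^2$, so that
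\begin{equation}\label{s4}
4M^2R\le\tfrac{11}2a^2R+2a^2\tau^2+\tfrac{74}3R^2+12\tau^2R.
\end{equation}
Combining \eqref{s1}--\eqref{s4}, we bound $\ml P$ by the first line of \eqref{sph1} plus
\[
4a^2R_o+\tau^2\bigl(\tfrac92a^2+6b^2+12R\bigr).
\]
By \eqref{G}, this is at most $\frac34G(a^2+2b^2+3R)$.
\end{proof}

To integrate in the radial variable we use the Emden--Fowler transformation $u(x)=|x|^{-1}\varphi(s,\theta)$, where $s=\log|x|$ and $\theta=x/|x|$. Set
\[
E_k(f)=\int_\R(f'^2+k^2f^2)\,ds.
\]
If $\varphi=\sum_n\zeta_na_n(s)U_n$ with real functions $a_n$ and constants $|\zeta_n|=1$, then
\begin{equation}\label{EF}
\|\nabla u\|_2^2=2\pi^2\sum_{n\ge0}E_{n+1}(a_n),\qquad\|u\|_4^4=2\pi^2\int_\R\av{|\varphi|^4}\,ds.
\end{equation}
Note that $2\pi^2C_*=3/16$.

\begin{lemma}\label{lem:1D}
For real $f,g\in H^1(\R)$ and $k>0$,
\begin{gather}
\int(f^4+6f^2g^2+2g^4)\le\tfrac3{16}\bigl(E_1(f)+E_2(g)\bigr)^2,\label{d1}\\
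k^3\int f^4\le\tfrac3{16}E_k(f)^2,\qquad2k\|f\|_\infty^2\le E_k(f),\label{d2}\\
29\int f^2g^2\le\tfrac38E_2(f)E_3(g),\qquad\tfrac{23}2\int f^2g^2\le\tfrac38E_1(f)E_3(g).\label{d3}
\end{gather}
\end{lemma}

\begin{proof}
Since $\av{U_1^4}=2$, inequality \eqref{d1} is \eqref{Sob} for $\varphi=f+gU_1$. Taking $g=0$ and rescaling gives the first part of \eqref{d2}. The second part follows from $\|f\|_\infty^2\le\int|ff'|$. The first part of \eqref{d3} follows from \eqref{d2} and the Cauchy--Schwarz inequality, because $2\sqrt{216}>29$.

For the last inequality we use the theorem of Sz.-Nagy \cite{N41}: if $p>2$, then $E_1(f)\ge\|Q_p\|_p^{p-2}\|f\|_p^2$, where $Q_p$ is the positive even $H^1$-solution of $-Q''+Q=Q^{p-1}$. Here
\[
Q_6=3^{1/4}\sech^{1/2}(2s),\quad\|Q_6\|_6^6=\frac{3^{3/2}\pi}4,\qquad Q_3=\tfrac32\sech^2(s/2),\quad\|Q_3\|_3^3=\frac{36}5.
\]
H\"older's inequality and scaling give
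\[
\int f^2g^2\le\|f\|_6^2\|g\|_3^2\le\Lambda^{-1}E_1(f)E_3(g),\qquad\Lambda=3^{5/3}\|Q_6\|_6^4\|Q_3\|_3.
\]
Finally, $\Lambda^3=3^{10}\pi^2/20>29000>(92/3)^3$, so $\Lambda>\frac83\cdot\frac{23}2$.
\end{proof}

We can now strengthen the Sobolev inequality on $\mathscr C$.

\begin{lemma}\label{lem:impr}
There is an absolute constant $c_0>0$ such that, if $u\in\mathscr C$, $\|\nabla u\|_2=1$ and $F=u^2$, then
\[
\|\Pi F\|_2^2+2\|F^\perp\|_2^2+c_0\|F^\perp\|_2^4\le C_*.
\]
\end{lemma}

\begin{proof}
For each $s$, the function $\varphi(s,\cdot)$ satisfies the assumptions of Lemma \ref{lem:sphere}. We keep the notation of that lemma and set
\[
X_1=E_1(a),\qquad X_2=E_2(b),\qquad X_3=E_3(\sqrt R),\qquad\Gamma=\int G\,ds.
\]
By \eqref{EF} and $|(\sqrt R)'|^2\le\sum_{n\ge2}a_n'^2$,
\[
X_1+X_2+X_3+\Gamma\le(2\pi^2)^{-1}.
\]
Also $a^2+2b^2+3R\le\frac12(X_1+X_2+X_3)$ pointwise, by \eqref{d2}. Integrating \eqref{sph1} and applying Lemma \ref{lem:1D}, we obtain
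\begin{align*}
\int\ml P\,ds\le{}&\tfrac3{16}(X_1+X_2)^2-\tfrac25\|b\|_4^4+\tfrac38(X_1+X_2)X_3\\
&+\tfrac{80}{81}\cdot\tfrac3{16}X_3^2+\tfrac38(X_1+X_2+X_3)\Gamma\\
={}&\tfrac3{16}(X_1+X_2+X_3+\Gamma)^2-\bigl(\tfrac25\|b\|_4^4+\tfrac1{432}X_3^2+\tfrac3{16}\Gamma^2\bigr).
\end{align*}
We have $2\pi^2\int\ml P\,ds=\|\Pi F\|_2^2+2\|F^\perp\|_2^2$, and $2\pi^2\cdot\frac3{16}(2\pi^2)^{-2}=C_*$. It remains to observe that \eqref{sph2} and \eqref{d2} give
\[
\|F^\perp\|_2^2\lesssim\int(a^2+R+G)(b^2+R)\,ds\lesssim\|b\|_4^2+X_3+\Gamma.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:main} (ii)]
Let $1<\ga\le2$ and put $\delta=\frac\ga{\ga-1}-2=\frac{2-\ga}{\ga-1}$. Take $u\in\mathscr C$ from Lemma \ref{lem:mix}, normalized by $\|\nabla u\|_2=1$, and let $F=u^2$. Since $\chi$ is radial and $0<\chi\le1$, Lemmas \ref{lem:split} and \ref{lem:impr} yield
\begin{align*}
C_{\ga,\eps}&\le(m_\ga(D)(\chi F),\chi F)\le\|\Pi F\|_2^2+(2+\delta)\|F^\perp\|_2^2\\
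&\le C_*+\delta\|F^\perp\|_2^2-c_0\|F^\perp\|_2^4\le C_*+\frac{\delta^2}{4c_0}.
\end{align*}
By \eqref{liminf}, we conclude that
\begin{equation}\label{quad}
C_\ga\le C_*+\frac1{4c_0}\Bigl(\frac{2-\ga}{\ga-1}\Bigr)^2\qquad(1<\ga\le2).
\end{equation}
In particular, $C_2\le C_*$. As $m_\ga$ is nonincreasing in $\ga$, Lemma \ref{lem:test} gives $C_\ga=C_*$ for all $\ga\ge2$.

Suppose that this value is attained, for some parameter at least $2$, by a function $u$ with $\|\nabla u\|_2=1$. Then $J_2(u)=C_*$. For $1<\ga<2$ we have $m_\ga\ge m_2+(2-\ga)|\xi|^2m_2^2$, and therefore
\[
C_\ga\ge C_*+(2-\ga)\|\nabla m_2(D)u^2\|_2^2.
\]
The last norm is positive. This contradicts \eqref{quad} as $\ga\uparrow2$.
\end{proof}

\begin{remark}\label{rem:quick}
For $\ga>8$, that is, for $1/2<\kappa<4/7$, there is a direct proof. To bound $C_8$ we may assume $\hat u\ge0$. Then $f=\Re u$ is even and $g=\Im u$ is odd, so $\|\nabla(f\pm g)\|_2=\|\nabla u\|_2$. By \eqref{Sob},
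\[
\|\Re u^2\|_2^2+2\|\Im u^2\|_2^2=\tfrac12\bigl(\|f+g\|_4^4+\|f-g\|_4^4\bigr)\le C_*\|\nabla u\|_2^4.
\]
Since $|(D_1v,v)|\le2\|\pt_1\Re v\|_2\|\Im v\|_2$, we also have $B_8(v)\ge\|\Re v\|_2^2+\frac12\|\Im v\|_2^2$. Hence $C_8\le C_*$. For $\ga>8$ and any $u\ne0$ it follows that $J_\ga(u)<J_8(u)\le C_*\|\nabla u\|_2^4$, whereas $C_\ga\ge C_*$ by Lemma \ref{lem:test}.
\end{remark}

\section{Global existence for oscillating data}\label{sec:4}

We use the standard local theory in $L^2(\R^4)\times L^2(\R^4)$; see \cite{HOT13,IKN19} and \cite[Appendix B]{FHI24}. Each datum has a unique maximal solution that is continuous in $L^2$ and lies in $L^3_{t,x}$ on compact time intervals. If its $L^3_{t,x}$-norm over the whole lifespan is finite, the solution is global and scatters. If, in addition, the datum is in $H^1\times H^1$, the solution is bounded in $H^1\times H^1$.

For $\alpha>0$, let
\[
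\ml D_\alpha F(t)=\int_0^te^{i\alpha(t-s)\Delta}F(s)\,ds,\qquad Y=L^\infty_tL^2_x\cap L^3_{t,x}.
\]
By the Strichartz estimates, $\ml D_\alpha$ is bounded from $L^{3/2}_{t,x}$ to $Y\cap L^{5/2}_tL^{10/3}_x$.

\begin{lemma}\label{lem:osc}
If $F\in L^{3/2}(\R\times\R^4)$, then
\[
\sup_{\vartheta\in\R}\|\ml D_\alpha(e^{i(b\cdot x+\vartheta t)}F)\|_Y\to0\qquad\text{as }|b|\to\infty.
\]
\end{lemma}

\begin{proof}
By density we may assume $F\in C_c^\infty$. Plancherel's theorem bounds the square of the $L^\infty_tL^2_x$-norm by
\[
\iint\Bigl|\int e^{i\alpha(s-s')(2b\cdot\xi+|\xi|^2)}\hat F(s,\xi)\ol{\hat F(s',\xi)}\,d\xi\Bigr|\,ds\,ds'.
\]
For $s\ne s'$, the inner integral tends to zero by the Riemann--Lebesgue lemma. The whole expression tends to zero by dominated convergence. Interpolation with the uniform bound in $L^{5/2}_tL^{10/3}_x$ takes care of the $L^3_{t,x}$-norm.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
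The Galilean map
\[
\ml T_\alpha f(t,x)=e^{\frac i{2\alpha}c\cdot x-\frac i{4\alpha}|c|^2t}f(t,x-ct)
\]
commutes with $\ml D_\alpha$ and preserves all mixed Lebesgue norms. Put $U_0=e^{it\Delta}u_0$ and $V_0=e^{i\kappa t\Delta}v_0$. The free solution with the data \eqref{data} is $(U,V)=(\ml T_1U_0,\ml T_\kappa V_0)$. With $b=(1-\frac1{2\kappa})c$ and $\Theta=b\cdot x+\frac12(b\cdot c)t$, we have
\[
U^2=\ml T_\kappa(e^{i\Theta}U_0^2),\qquad V\ol U=\ml T_1(e^{-i\Theta}V_0\ol{U_0}).
\]
Since $\kappa\ne1/2$, Lemma \ref{lem:osc} shows that
\[
\eta:=2\|\ml D_1(V\ol U)\|_Y+\|\ml D_\kappa(U^2)\|_Y\to0\qquad\text{as }|c|\to\infty.
\]

We conclude by the usual perturbation argument, written for positive times. Let $w=(u-U,v-V)$, $H=|U|+|V|$ and $y(T)=\|w\|_{L^3([0,T]\times\R^4)}$. Within the lifespan, Duhamel's formula gives
\begin{equation}\label{pert}
\|w\|_{Y([0,T])}\le\eta+C\|Hw\|_{L^{3/2}([0,T]\times\R^4)}+Cy(T)^2.
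\end{equation}
The norm $\|H(t)\|_3$ does not depend on $c$. We can therefore choose $0=t_0<\dots<t_n=\infty$, independent of $c$, such that $C\|H\|_{L^3((t_j,t_{j+1})\times\R^4)}\le1/4$ for every $j$. Let $K=C\|H\|_{L^3_{t,x}}$. As long as $y(T)\le1/(4C)$, \eqref{pert} implies
\[
y(T)\le2\eta+2Ky(t_j)\qquad(t_j\le T\le t_{j+1}).
\]
By induction on $j$ and continuity, if $\eta$ is small, then $y\le C'\eta$ on the whole lifespan, with $C'$ independent of $c$. Negative times are treated in the same way. The local theory now gives global existence, scattering and the $H^1$-bound. Finally, \eqref{pert} gives $\|w\|_Y\lesssim\eta$.
\end{proof}

\appendix

\section{The remaining borderline cases}\label{sec:A}

\begin{proposition}
Let $1\le d\le5$ and $\om=\max\{|c|^2/4,|c|^2/(8\kappa)\}$. Suppose that neither {\rm(B)} nor {\rm(C)} holds. Then the infimum of $S_{\om,c}$ over the nonzero pairs in $H^1\times H^1$ with $2L_{\om,c}=3N$ is zero, and it is not attained.
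\end{proposition}

\begin{proof}
Write $L_{\om,c}=L_1(\phi)+L_2(\psi)$. On the constraint, $S_{\om,c}=L_{\om,c}/3>0$. As in Section \ref{sec:2}, the infimum equals that of $L_1^2L_2/N^2$ over pairs with $N>0$. Fix a nonzero $f\in C_c^\infty$ with $f\ge0$.

If $\om=|c|^2/4$, take $(\phi,\psi)=(e^{\frac i2c\cdot x}f(\eps x),e^{ic\cdot x}f(\eps x))$ and let $\eps\to0$. The quotient is $O(\eps^{4-d})$, and it is $O(\eps^{6-d})$ if $\kappa=1/2$ or $c=0$. This covers every case except $\kappa<1/2$, $c\ne0$, $d\le2$.

In that case take $(\phi,\psi)=(e^{\frac i{4\kappa}c\cdot x}f,e^{\frac i{2\kappa}c\cdot x}g)$, where $g\in C_c^\infty$ equals $1$ on the support of $f$. Then $L_1$ and $N$ are fixed, while $L_2=\frac\kappa2\|\nabla g\|_2^2$ can be made arbitrarily small because $d\le2$.
\end{proof}

\end{document}
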